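\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\dgmod}{dg\text{-}\mathrm{mod}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\Com}{{\mathcal C}om}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ue}{\underline{e}}
\newcommand{\uf}{\underline{f}}
\newcommand{\sep}[1]{\,|_{#1}\,}

\begin{document}
\title{Iterated bar resolutions and the homology of $E_n$-algebras with arbitrary coefficients}
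\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse and Ziegenhagen computed the $E_n$-homology and $E_n$-cohomology of a commutative algebra with coefficients in a symmetric bimodule by twisting the $n$-fold bar complex. We remove the commutativity and symmetry assumptions. Over any commutative ring, every algebra over any $E_n$-operad, $1\leq n\leq\infty$, has a natural quasifree resolution generated by its $n$-fold bar complex. The resulting small complexes compute $E_n$-homology and $E_n$-cohomology with arbitrary coefficients, under optimal flatness and projectivity assumptions. For the Barratt-Eccles operad the differential is given by an explicit recursion and reduces to that of Fresse and Ziegenhagen in the commutative case. For finite $n$ we extend it to compute higher Hochschild homology and cohomology.
\end{abstract}

\maketitle

\section*{Introduction}

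The little $n$-cubes operads of Boardman-Vogt \cite{BV73} and May \cite{Ma72} describe the operations on $n$-fold loop spaces. Their chain models are the $E_n$-operads, whose algebras range from homotopy associative algebras for $n=1$ to fully homotopy commutative algebras for $n=\infty$. An $E_n$-algebra $A$ has Quillen homology and cohomology groups, with coefficients in the modules over its enveloping algebra. The operadic bar construction computes these groups, but it is very large: its generators are trees with a chain of the operad at each vertex.

The $n$-fold bar complex $B^n(A)$ of Eilenberg and Mac Lane \cite{EM53} is much smaller, being a sum of tensor powers of $A$ indexed by trees with $n$ levels. Fresse \cite{Fre11} extended it from commutative algebras to $E_n$-algebras and proved that it computes $E_n$-homology with trivial coefficients; see \cite{BM11} for a related result on ring spectra. Fresse and Ziegenhagen \cite[Theorem 1.3]{FZ} obtained nontrivial coefficients by twisting the differential. They assume that $A$ is strictly commutative, that the coefficients form a symmetric bimodule, and that $A$ is cofibrant as a complex. The functor homology interpretation in \cite{Z} also concerns commutative algebras.

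In this paper we treat the general case. For any algebra $A$ over any $E_n$-operad $\mcP$, we put a natural differential on the free algebra $\mcP(\Sigma^{-n}B^n(A))$ which turns it into a resolution of $A$ (Theorem~\ref{thm:resolution}). We deduce the identities
\begin{equation*}
H_*^{\mcP}(A;N)=H_*(N\otimes\Sigma^{-n}B^n(A),D)\quad\text{and}\quad
H^*_{\mcP}(A;M)=H^*(\Hom_k(\Sigma^{-n}B^n(A),M),D)
\end{equation*}
for all coefficient modules and all $1\leq n\leq\infty$ (Theorem~\ref{thm:main}). The first needs $A$ to be K-flat and the second needs $A$ to be K-projective. No weaker condition on the underlying complex suffices. For the Barratt-Eccles operad, our complexes specialize exactly to those of \cite{Fre11} and \cite{FZ} (Theorem~\ref{thm:BE}). For this operad and finite $n$, adding the empty tree gives a Hochschild complex for arbitrary unital $E_n$-algebras (Theorem~\ref{thm:HH}). The latter is a small chain model of the cofiber sequence of Francis \cite{Fra13}, which relates an $E_n$-algebra, its enveloping algebra and its cotangent complex. Harpaz and Hoang \cite{HH26} recently established that sequence at the level of infinitesimal bimodules over the chain operad.

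Given Fresse's theorem, homotopy transfer from the operadic bar construction would provide some differential on these generators, but would not identify it. We build the differential directly and keep track of the complete graphs of \cite{Be96}. The method of \cite{Fre11,FZ} lifts a known differential from the commutative operad. We use instead an explicit contraction of the iterated bar module which respects every complete graph, and we feed it into a recursion of the type introduced by Wall \cite{Wa61}. The complete graphs then give the compatibility between different values of $n$, force the commutative specialization, and control the extension to Hochschild homology. Our formula is recursive; we do not obtain a closed expression for the individual terms.

\subsection*{Plan}
Section~\ref{sec:results} contains the statements. In Section~\ref{sec:bimodule} we construct a bimodule resolution of each $E_n$-operad. We apply it to Quillen homology in Section~\ref{sec:quillen} and to Hochschild homology in Section~\ref{sec:hochschild}.

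\subsection*{Conventions}
Let $k$ be a commutative ring and let $\dgmod$ be the category of unbounded chain complexes of $k$-modules. Signs follow the Koszul rule. A complex $V$ is \emph{K-flat} if $V\otimes-$ preserves acyclic complexes, and \emph{K-projective} if $\Hom_k(V,-)$ does. Cofibrant complexes have both properties. A quasiisomorphism of K-flat complexes remains one after tensoring with any complex, and a quasiisomorphism of K-projective complexes is a homotopy equivalence \cite{Sp88}.

We use the language of modules over operads from \cite{Fre09}. We index $\Sigma_*$-modules by finite sets $\ue$, and we write $\ue_+=\ue\sqcup\{+\}$. The units for $\circ$ and $\otimes$ are $I$ and $\mathbf 1$. The commutative operad $\Com$ and the Barratt-Eccles operads $E_1\subset E_2\subset\dots\subset E_\infty=E$ vanish in arity zero. An \emph{$E_n$-operad} is a $\Sigma_*$-cofibrant operad joined to $E_n$ by a zigzag of quasiisomorphisms, all operads involved vanishing in arity zero. We write $E_n^+$ for the unital version of $E_n$. It has $E_n^+(0)=k$, and composition with the unit deletes an input.

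\section{The results}\label{sec:results}

Let $\mcP$ be an $E_n$-operad and let $A$ be a $\mcP$-algebra. The enveloping algebra $U_\mcP(A)$ is spanned by expressions $p(a_1,\dots,+,\dots,a_l)$ with one free input. Throughout, $M$ is a left $U_\mcP(A)$-module, that is, a representation of $A$, and $N$ is a right $U_\mcP(A)$-module. For any cofibrant replacement $\tilde A\to A$ we have
\begin{equation*}
H_*^\mcP(A;N)=H_*\bigl(N\otimes_{U_\mcP(\tilde A)}\Omega^1_\mcP(\tilde A)\bigr)\quad\text{and}\quad
H^*_\mcP(A;M)=H^*\bigl(\Der_\mcP(\tilde A,M)\bigr),
\end{equation*}
and the underlying complex of $\tilde A$ is cofibrant \cite[ch.~12, ch.~13]{Fre09}.

Set $T_n=\Sigma^{-n}(\overline T{}^c\Sigma)^n(I)$, where $\overline T{}^c$ is the reduced tensor coalgebra. Thus $T_n(A)$ underlies $\Sigma^{-n}B^n(A)$. A basis of $T_n(\ue)$ is formed by the planar fully grown $n$-level trees with leaves labeled by $\ue$. We write such a tree as a word
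\begin{equation*}
t=[e_0\sep{m_1}e_1\sep{m_2}\cdots\sep{m_l}e_l],\qquad 0\leq m_i<n,\qquad \deg t=\sum_{i=1}^l(m_i+1).
\end{equation*}
The label $m_i$ records that the paths from $e_{i-1}$ and $e_i$ to the root meet at level $n-1-m_i$. The suspension morphisms are the inclusions $T_n\subset T_{n+1}$, and we put $T=T_\infty=\bigcup_nT_n$. There are finitely many tree shapes in each degree, even for $n=\infty$. The trunk tree $[e]$ spans a copy of $I$, so that $A$ is a summand of $T_n(A)$.

\begin{thm}\label{thm:resolution}
Let $1\leq n\leq\infty$ and let $\mcP$ be an $E_n$-operad. For every $\mcP$-algebra $A$ there is a natural quasifree $\mcP$-algebra
\begin{equation*}
Q(A)=(\mcP(T_n(A)),D)
\end{equation*}
such that the projection $T_n(A)\to A$ extends to a morphism of $\mcP$-algebras $\varepsilon\colon Q(A)\to A$ which is a homotopy equivalence of complexes. If $A$ is cofibrant in $\dgmod$, then $Q(A)$ is a cofibrant $\mcP$-algebra.
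\end{thm}

\begin{defn}\label{defn:complexes}
We let $Q(A)$ act on $N$ and $M$ through $\varepsilon$, and we set
\begin{align*}
B^{[n]}_*(A,N)&=N\otimes_{U_\mcP(Q(A))}\Omega^1_\mcP(Q(A))=(N\otimes T_n(A),D),\\
B_{[n]}^*(A,M)&=\Der_\mcP(Q(A),M)=(\Hom_k(T_n(A),M),D).
\end{align*}
Explicitly, if $v\in T_n(A)$ has differential $Dv=\sum p(v_1,\dots,v_l)$ in $Q(A)$, then
\begin{equation}\label{eq:linear}
D(x\otimes v)=dx\otimes v+\sum\sum_{i=1}^l\pm\,x\cdot p(\varepsilon v_1,\dots,\varepsilon v_{i-1},+,\varepsilon v_{i+1},\dots,\varepsilon v_l)\otimes v_i.
\end{equation}
\end{defn}

Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $1\leq n\leq\infty$, let $\mcP$ be an $E_n$-operad and let $A$ be a $\mcP$-algebra. For all coefficient modules $N$ and $M$ there are natural isomorphisms
\begin{align*}
H_*^\mcP(A;N)&\cong H_*(B^{[n]}_*(A,N))&&\text{if $A$ is K-flat},\\
H^*_\mcP(A;M)&\cong H^*(B_{[n]}^*(A,M))&&\text{if $A$ is K-projective}.
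\end{align*}
\end{thm}

For $\mcP=E_n$ the differential is defined over $\ZZ$ by formula \eqref{eq:D} below. For example, let $\cup_m\in E(2)_m$ be the cup-$m$ product. Apart from internal differentials, the coboundary of a cochain $f$ takes on $[a\sep m b]$ the value
\begin{equation*}
\pm f[a\sep{m-1}b]\pm f[b\sep{m-1}a]\pm f[a\cup_mb]\pm f[a]\cup_mb\pm a\cup_mf[b],
\end{equation*}
where the first two terms are absent if $m=0$.

\begin{thm}\label{thm:BE}
For the Barratt-Eccles operads the following statements hold.
\begin{enumerate}
\item If $m\leq n$, then for any $E_n$-algebra $A$ the inclusion $T_m\subset T_n$ induces chain maps $B^{[m]}_*(A,N)\to B^{[n]}_*(A,N)$ and $B_{[n]}^*(A,M)\to B_{[m]}^*(A,M)$.
\item For trivial coefficients, $B^{[n]}_*(A,k)$ is the complex $\Sigma^{-n}B^n(A)$ of \cite{Fre11}.
\item For a commutative algebra and a symmetric bimodule, the complexes of Definition~\ref{defn:complexes} are those of \cite{FZ}.
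\item Let $A$ be any complex, regarded as an $E_n$-algebra with trivial operations. If the first isomorphism of Theorem~\ref{thm:main} holds for all $N$, then $A$ is K-flat. If the second holds for all $M$, then $A$ is K-projective.
\end{enumerate}
\end{thm}

Now let $n<\infty$. For an $E_n^+$-algebra $A$ with cofibrant replacement $\tilde A$, and modules $N$, $M$ over $U_{E_n^+}(A)$, the higher Hochschild groups are
\begin{equation*}
HH_*^{E_n}(A;N)=\mathrm{Tor}_*^{U_{E_n^+}(\tilde A)}(N,\tilde A)\quad\text{and}\quad
HH^*_{E_n}(A;M)=\mathrm{Ext}^*_{U_{E_n^+}(\tilde A)}(\tilde A,M).
\end{equation*}
If $A$ is an $E_n$-algebra, then $A_+=k\oplus A$ is an $E_n^+$-algebra, and $U_{E_n^+}(A_+)=U_{E_n}(A)$.

\begin{thm}\label{thm:HH}
Let $1\leq n<\infty$. For every $E_n$-algebra $A$, the differentials of Definition~\ref{defn:complexes} extend, after $n$-fold suspension, to natural differentials on
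\begin{equation*}
N\otimes(k\oplus\Sigma^nT_n(A))\quad\text{and}\quad\Hom_k(k\oplus\Sigma^nT_n(A),M).
\end{equation*}
Suppose that $A$ is K-flat in the first case and K-projective in the second.
\begin{enumerate}
\item These complexes compute $HH_*^{E_n}(A_+;N)$ and $HH^*_{E_n}(A_+;M)$.
\item If $A$ is an $E_n^+$-algebra and $N$, $M$ are modules over $U_{E_n^+}(A)$, then they compute $HH_*^{E_n}(A;N)$ and $HH^*_{E_n}(A;M)$.
\end{enumerate}
\end{thm}

\section{From iterated bar complexes to bimodules over operads}\label{sec:bimodule}

We work over $\ZZ$ until Proposition~\ref{prop:general}. The complexes we consider are free and bounded below, so quasiisomorphisms between them survive extension of scalars to $k$.

\subsection*{Reminder on complete graphs}

A \emph{complete graph} $\kappa$ on $\ue$ consists of a total order on $\ue$ and a weight $\kappa_{ef}\in\mathbb N_0$ for each pair $\{e,f\}$ of distinct elements. We write $\lambda\leq\kappa$ if every pair satisfies
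\begin{equation}\label{eq:order}
\lambda_{ef}<\kappa_{ef},\quad\text{or}\quad\lambda_{ef}=\kappa_{ef}\text{ and the two orders agree on }\{e,f\}.
\end{equation}
These posets $\mcK(\ue)$ form an operad \cite{Be96}. The composite $\kappa\circ_e\lambda$ puts $\lambda$ in the place of $e$, and each vertex of $\lambda$ inherits the relations of $e$ to the other vertices of $\kappa$. Composition and restriction to subsets are monotone. The graphs with all weights less than $n$ form the suboperad $\mcK_n$, and $\mcK_\infty=\mcK$.

\begin{defn}
A \emph{$\mcK$-complex} on $\ue$ is a nonnegatively graded free complex $X$ with a homogeneous basis, each basis element $x$ having a \emph{carrier} $\kappa(x)\in\mcK(\ue)$. We require that the span $X_\kappa$ of the basis elements with $\kappa(x)\leq\kappa$ be a subcomplex, for every $\kappa$. A map $X\to Y$ \emph{preserves carriers} if it sends each $X_\kappa$ into $Y_\kappa$.
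\end{defn}

We will use the method of acyclic carriers in the following form.

\begin{lemma}\label{lem:glue}
Let $X$ and $Y$ be $\mcK$-complexes whose carriers lie in $\mcK_n$, where $1\leq n\leq\infty$.
\begin{enumerate}
\item If $X_\kappa$ is acyclic for all $\kappa\in\mcK_n$, then $X$ has a contraction which preserves carriers.
\item A chain map $X\to Y$ which restricts to quasiisomorphisms $X_\kappa\to Y_\kappa$ for all $\kappa\in\mcK_n$ is a quasiisomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Take contractions $h_\kappa$ of the complexes $X_\kappa$. By induction on the degree, set
\begin{equation}\label{eq:glue}
h(x)=h_{\kappa(x)}(x-hdx)
\end{equation}
on basis elements. The element $x-hdx$ is a cycle of $X_{\kappa(x)}$ by induction, so $dhx=x-hdx$. This proves (1). For (2), apply (1) to the mapping cone.
\end{proof}

The next definition is a variant of the $\mcK$-operads of \cite{Fre11}.

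\begin{defn}\label{defn:cellular}
A \emph{cellular operad} is an operad $\mcP$ with $\mcP(0)=0$ and $\mcP(1)=\ZZ$, equipped with a morphism $\psi\colon\mcP\to\Com$, such that:
\begin{enumerate}
\item each $\mcP(\ue)$ is a $\mcK$-complex, and bijections respect the bases and the carriers;
\item $\mcP_\kappa\circ_e\mcP_\lambda\subset\mcP_{\kappa\circ_e\lambda}$;
\item each map $\psi\colon\mcP_\kappa\to\ZZ$ is a quasiisomorphism.
\end{enumerate}
We fix sections $\iota_\kappa\colon\ZZ\to\mcP_\kappa$ of $\psi$ and homotopies $\nu_\kappa$ on $\mcP_\kappa$ with $d\nu_\kappa+\nu_\kappa d=\id-\iota_\kappa\psi$. The basis elements with carriers in $\mcK_n$ span a suboperad $\mcP_n$.
\end{defn}

\begin{example}[see \cite{Be97,BF04,Fre11}]
The operad $E$ is cellular, and its suboperads $E_n$ are the usual ones. A basis element of $E(\ue)_l$ is a sequence $w=(w_0,\dots,w_l)$ of total orders with $w_i\neq w_{i+1}$. Its carrier has the order $w_l$, and the weight of a pair counts how often the order of that pair changes along $w$. If $\sigma$ is the order of $\kappa$, we take $\iota_\kappa(1)=(\sigma)$ and $\nu_\kappa(w)=(-1)^{l+1}(w_0,\dots,w_l,\sigma)$.
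\end{example}

\subsection*{A contraction of the iterated bar module}

The iterated bar complexes of commutative algebras are represented by the right $\Com$-module $B_{\Com}=(T\circ\Com,\partial_\gamma)$. A basis of $B_{\Com}(\ue)$ is formed by the \emph{cells}
\begin{equation*}
c=[F_0\sep{m_1}F_1\sep{m_2}\cdots\sep{m_l}F_l],
\end{equation*}
where the \emph{blocks} $F_i$ are nonempty and partition $\ue$. A \emph{$j$-cluster} of $c$ is a maximal subword whose labels are all less than $j$. In particular, the $0$-clusters are the blocks.

Each label $j$ separates two $j$-clusters, and a \emph{face} of $c$ is obtained by merging them. For $j=0$ we take the union of the two blocks. For $j>0$ we shuffle the $(j-1)$-clusters of the first with those of the second and join them by labels $j-1$. By the definition of the bar differential and of the shuffle product, $\partial_\gamma c$ is the sum of the faces of $c$, each with a coefficient $\pm1$.

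Define the weight $c_{ef}$ as the largest label between $e$ and $f$, or as $-1$ if $e$ and $f$ share a block. A tree $t$ is a cell whose blocks are singletons, and its order and weights form a complete graph $\kappa(t)$. Rule \eqref{eq:order} lets us compare cells with each other and with complete graphs, the condition on orders being void in weight $-1$. Every face $c'$ of $c$ satisfies $c'\leq c$. Hence the cells $c\leq\kappa$ span a subcomplex $(B_{\Com})_\kappa$, which has finite rank.

Cells restrict to nonempty subsets of $\ue$ by keeping the weights and the order, and this operation is monotone. We write $c\setminus e$ for the restriction to $\ue\setminus\{e\}$. Observe that
\begin{equation}\label{eq:degree}
\deg c=\sum_{j\geq0}\bigl(\#\{j\text{-clusters of }c\}-1\bigr).
\end{equation}
If $c'\leq c$, then the $j$-clusters of $c'$ are, as sets, unions of $j$-clusters of $c$. If they coincide for all $j$, then the weights coincide, and so do the orders. Therefore
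\begin{equation}\label{eq:strict}
c'\leq c\text{ and }c'\neq c\quad\Longrightarrow\quad\deg c'<\deg c.
\end{equation}

For $\kappa=\kappa(t)$, the acyclicity which follows from the next lemma is due to Livernet and Richter \cite[Section 4]{LR11}. We need an explicit homotopy for every $\kappa$.

\begin{lemma}\label{lem:matching}
Let $\ue$ have at least two elements and let $\kappa\in\mcK(\ue)$. There is an explicit operator $s$ of degree $1$ on $(B_{\Com})_\kappa$ such that $\pi=\id-\partial_\gamma s-s\partial_\gamma$ is nilpotent.
\end{lemma}

\begin{proof}
Let $m$ be the least weight of $\kappa$. Let $e$ be the first vertex which belongs to a pair of weight $m$, and let $\{e,f\}$ be such a pair. For a cell $c\leq\kappa$, let $j$ be minimal such that the $j$-cluster of $e$ contains another element. We call $c$ \emph{lower} if $j=0$ or if $e$ comes last in this cluster, and \emph{upper} otherwise. We have $j\leq m+1$ because $c_{ef}\leq m$. If $j=m+1$, then $c_{ef}=m$ and $f$ lies to the right of $e$, so $c$ is upper.

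In a lower cell we thus have $j\leq m$, and the $j$-cluster of $e$ has the form $C\sep{j-1}e$. For $j=0$ this notation stands for the block $C\sqcup\{e\}$. Define $\hat c$ by the replacement
\begin{equation*}
C\sep{j-1}e\quad\longmapsto\quad e\sep jC.
\end{equation*}
Only the pairs $\{e,g\}$ with $g\in C$ are affected. They acquire the weight $j\leq m\leq\kappa_{eg}$, with $e$ to the left of $g$. If $j=\kappa_{eg}$, then $e$ precedes $g$ in $\kappa$ by our choice of $e$. Hence $\hat c\leq\kappa$. The cell $\hat c$ is upper and has $c$ as a face. Conversely, in an upper cell there is a unique $j$ for which $e$ is a $j$-cluster followed by the label $j$, and reversing the replacement gives a lower face. So $c\mapsto\hat c$ is a bijection from lower to upper cells.

Compare lower cells first by $\deg(c\setminus e)$, and then by the number of elements which are not strictly to the right of $e$. We claim that every lower face $c'\neq c$ of $\hat c$ is smaller than $c$. Note that $c'\setminus e\leq\hat c\setminus e=c\setminus e$. If neither of the merged clusters is $\{e\}$, then a weight not involving $e$ decreases, and \eqref{eq:strict} applies. Otherwise $e$ is merged with an adjacent $j$-cluster. Merging it with $C$ gives no lower face other than $c$. Merging it with the preceding cluster leaves $C$ to the right of $e$, so the second invariant is smaller. This proves the claim.

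Let $s$ vanish on upper cells. On lower cells put $sc=\pm\hat c$, with the sign for which $c$ has coefficient $1$ in $\partial_\gamma sc$. Then $\pi c=c-\partial_\gamma sc$ is a combination of upper cells and of smaller lower cells. Also $\pi(sc)=s(c-\partial_\gamma sc)$ is a combination of elements $sc'$ with $c'$ smaller than $c$. Hence $\pi$ is nilpotent.
\end{proof}

Since $\pi$ commutes with $\partial_\gamma$, the operator $s\sum_{i\geq0}\pi^i$ is a contraction of $(B_{\Com})_\kappa$.

Let now $\mcP$ be a cellular operad. We give a basis element $t(p_0,\dots,p_l)$ of $T\circ\mcP$ the carrier $\kappa(t)(\kappa(p_0),\dots,\kappa(p_l))$, and we treat other composites in the same way. As composition in $\mcK$ is monotone, a module map or a derivation preserves carriers as soon as it does so on generators. The \emph{tree degree} of a basis element is the sum of the degrees of the trees in it. We write $d$ for the differential induced by $\mcP$.

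The next lemma is Fresse's construction of the iterated bar module \cite[Sections 2 and 5]{Fre11}. We recall the proof because we will apply it again to a quotient module.

\begin{lemma}\label{lem:lift}
There is a right $\mcP$-module map $\partial$ of degree $-1$ on $T\circ\mcP$ which preserves carriers and satisfies $(d+\partial)^2=0$ and $\psi\partial=\partial_\gamma\psi$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:pieces}
(T\circ\mcP)_\kappa=\bigoplus_{c\leq\kappa}\ZZ c\otimes\mcP_{\kappa|F_0}\otimes\dots\otimes\mcP_{\kappa|F_l},
\end{equation}
where $F_0,\dots,F_l$ are the blocks of $c$. On each summand, take the tensor product $\iota$ of the chosen sections and the homotopy $\nu=\sum_i(\iota\psi)^{\otimes i}\otimes\nu_{\kappa|F_i}\otimes\id^{\otimes(l-i)}$. Then $\psi\iota=\id$, $d\iota=0$, $\psi\nu=0$ and $d\nu+\nu d=\id-\iota\psi$.

As $T$ is $\Sigma_*$-free, it suffices to define $\partial t$ for one labeling of each tree. By induction on $\deg t$, and with $\kappa=\kappa(t)$, let $\partial t$ be the element
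\begin{equation}\label{eq:lift}
y=\sum_{i\geq0}(-\nu\partial)^i\iota\partial_\gamma t.
\end{equation}
This sum only involves trees of smaller degree. It is finite because $\partial$ lowers the tree degree and $\nu$ preserves it. We have $y=\iota\partial_\gamma t-\nu\partial y$, so $\psi y=\partial_\gamma t$ and $\psi\partial y=0$. Put $z=(d+\partial)y$. The induction hypothesis $(d+\partial)^2y=0$ reads $d\partial y=-\partial z$. Hence
\begin{equation*}
z=(\id-d\nu)\partial y=\nu d\partial y=-\nu\partial z,
\end{equation*}
which forces $z=0$.
\end{proof}

We set $B_\mcP=(T\circ\mcP,D_0)$ with $D_0=d+\partial$. Any $\partial$ with the properties in the lemma may be used from now on.

\begin{proposition}\label{prop:contraction}
If $\ue$ has at least two elements, then $B_\mcP(\ue)$ has an explicit contraction $h$ which preserves carriers.
\end{proposition}

\begin{proof}
On $(B_\mcP)_\kappa$ put $S=\nu+\iota s\psi$ and $\Pi=\id-D_0S-SD_0$. Then $\psi\Pi=\pi\psi$, so some power of $\Pi$ takes values in $\ker\psi$. On this subcomplex $\Pi=-\partial\nu-\nu\partial$, which lowers the tree degree. Thus $\Pi$ is nilpotent, and $h_\kappa=S\sum_{i\geq0}\Pi^i$ is a contraction of $(B_\mcP)_\kappa$. Formula \eqref{eq:glue} gives $h$.
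\end{proof}

\subsection*{The twisted bimodule}

Consider the free bimodule $\mcP\circ T\circ\mcP=\mcP\circ B_\mcP$ with its differential $D_0$. An element $p(x_1,\dots,x_l)$ with $x_i\in B_\mcP$ has \emph{length} $l$. The projection $T\to I$ and the inclusion $I\to B_\mcP$ induce maps of graded objects
\begin{equation*}
\varepsilon\colon\mcP\circ T\circ\mcP\to\mcP\circ\mcP\to\mcP\quad\text{and}\quad\eta\colon\mcP=\mcP\circ I\to\mcP\circ B_\mcP.
\end{equation*}
Both preserve carriers, and $\varepsilon\eta=\id$. In arity $r$, the image of $\eta$ is the summand of length $r$. Let $\pr$ be the projection onto this summand.

The complex $(\mcP\circ B_\mcP)(r)$ is a sum over the partitions of $\{1,\dots,r\}$. Each summand is a tensor product of one component of $\mcP$ and of one component of $B_\mcP$ for each part. Let $H$ vanish on the summand of the discrete partition. On any other summand, let $H$ apply $h$ to the factor of the first part which is not a singleton, the parts being ordered by their least elements. Then $H$ preserves lengths and carriers, and
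\begin{equation}\label{eq:H}
D_0H+HD_0=\id-\pr.
\end{equation}

An equivariant map $\theta\colon T\to\mcP\circ B_\mcP$ of degree $-1$ extends uniquely to a right $\mcP$-linear derivation $\partial_\theta$ of the free $\mcP$-algebra $\mcP\circ B_\mcP$.

\begin{proposition}\label{prop:bimodule}
Put $\theta=0$ on the trunk tree and $D=D_0+\partial_\theta$. For a tree $t$ with $r\geq2$ leaves, labeled $1,\dots,r$ from left to right, the formula
\begin{equation}\label{eq:D}
Dt=\partial t+\theta t=(\id-\eta\varepsilon)\sum_{i=0}^{r-2}(-H\partial_\theta)^i\,\partial t
\end{equation}
defines $\theta t$ by induction on $\deg t$. The map $\theta$ preserves carriers and takes values in length at least $2$. We have $D^2=0$ and $\varepsilon D=d\varepsilon$. For each $1\leq n\leq\infty$, the map $\varepsilon$ restricts to a quasiisomorphism of $\mcP_n$-bimodules
\begin{equation*}
(\mcP_n\circ T_n\circ\mcP_n,D)\longrightarrow\mcP_n.
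\end{equation*}
\end{proposition}

\begin{proof}
Suppose that $\theta$ is defined, with the stated properties, on trees of degree less than $\deg t$. The identities $D^2=0$ and $\varepsilon D=d\varepsilon$ pass from generators to the sub-bimodule they generate. Since everything is nonnegatively graded, this sub-bimodule contains all elements of degree less than $\deg t$. Hence the right hand side of \eqref{eq:D} is defined. It lies in $(\mcP\circ B_\mcP)_{\kappa(t)}$, and its component of length $1$ is $\partial t$, since $\partial_\theta$ raises length. The factor $\id-\eta\varepsilon$ gives $\varepsilon Dt=0=d\varepsilon t$.

Let $y$ be the sum in \eqref{eq:D}. As $H$ vanishes in length $r$, we have $y=\partial t-H\partial_\theta y$. Put $z=Dy$. The identity $D^2y=0$ reads $D_0\partial_\theta y=-\partial_\theta z$. Using $D_0\partial t=0$ and \eqref{eq:H}, we get
\begin{equation*}
z=(\id-D_0H)\partial_\theta y=\pr\,\partial_\theta y+HD_0\partial_\theta y=\pr\,\partial_\theta y-H\partial_\theta z.
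\end{equation*}
Since $H\partial_\theta$ raises length, the components of $z$ of length $1,\dots,r-1$ vanish in turn. So $z$ lies in the image of $\eta$. As $D\eta=\eta d$, we conclude that
\begin{equation*}
D^2t=D(y-\eta\varepsilon y)=z-\eta\varepsilon z=0.
\end{equation*}

The basis elements with carriers in $\mcK_n$ span $\mcP_n\circ T_n\circ\mcP_n$, which is therefore stable under $D$ and $H$. Filter its quotient by $\eta(\mcP_n)$ by length. This filtration is finite in each arity, and \eqref{eq:H} shows that the associated graded complex is acyclic. Hence $\eta$ is a quasiisomorphism, and so is $\varepsilon$.
\end{proof}

\begin{example}
Take $\mcP=E$, omit the labels $0$, and normalize signs by $\partial[a|b]=[ab]$ and $\partial[a|b|c]=[ab|c]-[a|bc]$. Formula \eqref{eq:D} gives
\begin{equation*}
D[a|b]=[ab]-[a][b],\qquad D[a|b|c]=[ab|c]-[a|bc]+[a|b][c]-[a][b|c],
\end{equation*}
as in the classical cobar-bar resolution. For $m>0$, formulas \eqref{eq:lift} and \eqref{eq:D} give
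\begin{equation*}
D[a\sep mb]=\pm[a\sep{m-1}b]\pm[b\sep{m-1}a]\pm\bigl([a\cup_mb]-[a]\cup_m[b]\bigr).
\end{equation*}
\end{example}

\begin{remark}
The choice of $h$ does not matter up to isomorphism. Let $D'=D_0+\partial_{\theta'}$ be another differential with the properties in the proposition. In arity at least $2$, the elements of length at least $2$ killed by $\varepsilon$ form a subcomplex $Z$ for $D'$, and each $Z_\kappa$ is acyclic by \eqref{eq:H}. We construct a bimodule map $f$ with $fD=D'f$ by induction. The element $fDt-D't$ is a cycle of $Z_{\kappa(t)}$, hence equals $D'z$ for some $z\in Z_{\kappa(t)}$, and we set $ft=t+z$. The map $f$ is invertible because $f-\id$ raises length.
\end{remark}

\subsection*{Passing to arbitrary $E_n$-operads}

We need a cellular operad whose suboperads are cofibrant. Let $\bar T\subset T$ be spanned by the trees with at least two leaves. Getzler and Jones \cite{GJ94} proposed a quasifree operad on these generators, but their geometric definition of its differential fails, by an example of Tamarkin (see \cite{Vo}). Markl \cite{Mar} constructed a cofibrant $E_\infty$-operad on the same generators. We give a version which respects carriers.

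\begin{proposition}\label{prop:GJ}
The free operad $G$ on $\Sigma^{-1}\bar T$ has a differential which makes it a cellular operad. The suboperads $G_n$ are cofibrant, and there are quasiisomorphisms $G_n\to E_n$.
\end{proposition}

\begin{proof}
Write $\langle t\rangle$ for the generator given by $t$. It has the carrier $\kappa(t)$, and composites have the composite carriers. Let $\psi$ send $\langle a\sep0b\rangle$ to the product and kill the generators of positive degree. Decomposition at the root gives, in arities at least $2$, an isomorphism of degree $-1$ of graded right $G$-modules
\begin{equation*}
\omega\colon\bar T\circ G\to G,\qquad t(g_0,\dots,g_l)\mapsto\langle t\rangle(g_0,\dots,g_l),
\end{equation*}
which matches carriers.

Identify $\bar T\circ\Com$ with the quotient of $B_{\Com}$ by $I\circ\Com$. The component of $\partial_\gamma$ with values in $I\circ\Com$ is a chain map $\delta\colon\Sigma^{-1}(\bar T\circ\Com)_\kappa\to\ZZ$. It is a quasiisomorphism in arities at least $2$, because $(B_{\Com})_\kappa$ is acyclic. By inspection, $\psi\omega=\pm\delta\psi$ with a fixed sign.

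We define the differential by induction on the arity $r$. The object $(\bar T\circ G)(r)$ only involves components of $G$ of arity less than $r$, and these satisfy the conditions of Definition~\ref{defn:cellular} by induction. The proof of Lemma~\ref{lem:lift} therefore applies to the trees with $r$ leaves. It extends the lift already constructed in lower arities to a differential $d+\bar\partial$ on $(\bar T\circ G)(r)$, which preserves carriers and lifts that of $\bar T\circ\Com$. Set $d\langle t\rangle=-\omega\bar\partial t$. Then $d\omega=-\omega(d+\bar\partial)$, so $d^2=0$ in arity $r$. The map $\psi\colon(\bar T\circ G)_\kappa\to(\bar T\circ\Com)_\kappa$ is a quasiisomorphism, by \eqref{eq:pieces} and the filtration by tree degree. It follows that $\psi\colon G_\kappa\to\ZZ$ is a chain map and a quasiisomorphism. This completes the induction.

The operad $G_n$ is quasifree on a nonnegatively graded free $\Sigma_*$-module, and so it is cofibrant. Define $\phi\colon G\to E$ by $\phi\langle t\rangle=\iota_{\kappa(t)}(1)$ in degree zero, and inductively by $\phi\langle t\rangle=\nu_{\kappa(t)}\phi d\langle t\rangle$ in positive degrees. This is a morphism of operads over $\Com$ which preserves carriers. Each map $G_\kappa\to E_\kappa$ is thus a quasiisomorphism, and Lemma~\ref{lem:glue} applies.
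\end{proof}

We now return to the ground ring $k$.

\begin{proposition}\label{prop:general}
For every $E_n$-operad $\mcP$ there is a quasifree bimodule $R_\mcP=(\mcP\circ T_n\circ\mcP,D)$ such that $D-d$ lowers the tree degree and $\varepsilon\colon R_\mcP\to\mcP$ is a homotopy equivalence of right $\mcP$-modules.
\end{proposition}

\begin{proof}
For $\mcP=E_n$ and $\mcP=G_n$ we take the bimodule of Proposition~\ref{prop:bimodule}. Here $D-d$ lowers the tree degree because the operad is nonnegatively graded.

The operads vanishing in arity zero form a model category in which all objects are fibrant \cite{Hi97}. For any other $E_n$-operad $\mcP$, Proposition~\ref{prop:GJ} thus provides a quasiisomorphism $G_n\to\mcP$. We set $R_\mcP=\mcP\circ_{G_n}R_{G_n}\circ_{G_n}\mcP$. Filter the map $R_{G_n}\to R_\mcP$ by tree degree. The associated graded map is a sum of shifted tensor products of the maps $G_n(\uf)\to\mcP(\uf)$, which are quasiisomorphisms of cofibrant complexes. Hence $R_{G_n}\to R_\mcP$ is a quasiisomorphism, and so is $\varepsilon\colon R_\mcP\to\mcP$.

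In all cases $\mcP\circ T_n$ is $\Sigma_*$-cofibrant, since $\mcP$ is $\Sigma_*$-cofibrant and the tensor powers of $T_n$ are $\Sigma_*$-free. The filtration of $R_\mcP$ by tree degree splits as a filtration of graded right modules, and its quotients are free right modules on $\Sigma_*$-cofibrant objects. So $R_\mcP$ is a cofibrant right module, as is $\mcP$. A quasiisomorphism between cofibrant right modules is a homotopy equivalence.
\end{proof}

\section{From bimodules over operads to Quillen homology}\label{sec:quillen}

\subsection*{The resolution of an algebra}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Set $Q(A)=R_\mcP\circ_\mcP A$. The functor $-\circ_\mcP A$ is enriched in complexes and therefore preserves homotopy equivalences. By Proposition~\ref{prop:general}, the map $\varepsilon\colon Q(A)\to A$ is a homotopy equivalence.

Let $V_i\subset T_n(A)$ be the summand of the trees of degree $i$, with the differential $d$ induced by $A$. It is a finite sum of complexes $\Sigma^iA^{\otimes r}$. Let $Q_i$ be the subalgebra generated by $V_0,\dots,V_i$, and let $Q_{-1}=0$. Then $D-d$ defines a chain map $\Sigma^{-1}V_i\to Q_{i-1}$, and $Q_i$ is the pushout of
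\begin{equation*}
Q_{i-1}\longleftarrow\mcP(\Sigma^{-1}V_i)\longrightarrow\mcP(\mathrm{Cone}(\Sigma^{-1}V_i)).
\end{equation*}
If $A$ is cofibrant in $\dgmod$, then so is $V_i$. Hence each $Q_{i-1}\to Q_i$ is a cofibration, and $Q(A)$ is cofibrant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tilde A\to A$ be a cofibrant replacement. By Theorem~\ref{thm:resolution}, the composite $Q(\tilde A)\to\tilde A\to A$ is another one. Thus
\begin{equation}\label{eq:derived}
H_*^\mcP(A;N)=H_*(B^{[n]}_*(\tilde A,N))\quad\text{and}\quad H^*_\mcP(A;M)=H^*(B_{[n]}^*(\tilde A,M)).
\end{equation}

Filter the map $B^{[n]}_*(\tilde A,N)\to B^{[n]}_*(A,N)$ by tree degree. The filtration is exhaustive and bounded below. Each graded piece is a finite sum of shifts of maps $N\otimes\tilde A^{\otimes r}\to N\otimes A^{\otimes r}$. These are quasiisomorphisms if $A$ is K-flat, and the homological statement follows.

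If $A$ is K-projective, then $\tilde A\to A$ is a homotopy equivalence of complexes. So are the maps $\Hom_k(A^{\otimes r},M)\to\Hom_k(\tilde A^{\otimes r},M)$. The map $B_{[n]}^*(A,M)\to B_{[n]}^*(\tilde A,M)$ therefore induces a quasiisomorphism on the quotients obtained by restricting cochains to the trees of degree at most $i$. Both complexes are the limits of these towers of surjections, so the map is a quasiisomorphism.
\end{proof}

\subsection*{Descending to commutative algebras}

Let $\mcP=E_n$. The enveloping algebra is represented by the algebra $U$ in right $E_n$-modules with $U(\ue)=E_n(\ue_+)$ and with the product $\circ_+$; see \cite[ch.~10]{Fre09}. Formula \eqref{eq:linear} defines a quasifree left $U$-module in right $E_n$-modules
\begin{equation*}
L=(U\otimes(T_n\circ E_n),D)
\end{equation*}
such that
\begin{equation*}
B^{[n]}_*(A,N)=N\otimes_{U_{E_n}(A)}(L\circ_{E_n}A)\quad\text{and}\quad
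B_{[n]}^*(A,M)=\Hom_{U_{E_n}(A)}(L\circ_{E_n}A,M).
\end{equation*}
We give $u\otimes x$ the carrier $\kappa(u)\circ_+\kappa(x)$. The terms $p(\varepsilon x_1,\dots,+,\dots,\varepsilon x_l)\otimes x_i$ have carriers bounded by that of $p(x_1,\dots,x_l)$. Hence each $L(\ue)$ is a $\mcK$-complex.

Extension of structure along $\psi$ turns $D$ into a differential $D'$ on $U_{\Com}\otimes(T_n\circ\Com)$. Here $U_{\Com}(\uf)$ is free of rank one, on a generator $u_{\uf}$. Fresse and Ziegenhagen define a differential $D''$ on the same module \cite[Definition 2.4, Lemma 2.5, Proposition 2.6]{FZ}. They add to $\partial_\gamma t$ the two outer faces of the Hochschild differential, with the usual alternating signs, for every $1$-cluster of $t$ with more than one leaf. These are the terms $\pm u_{\{e\}}\otimes(t\setminus e)$, where $e$ is the first or the last leaf of the cluster.

\begin{proposition}\label{prop:FZ}
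We have $D'=D''$.
\end{proposition}

\begin{proof}
For a tree $t$ on $\ue$, write
\begin{equation*}
D't=u_\emptyset\otimes\partial_\gamma t+\sum_{\emptyset\neq\uf\subsetneq\ue}u_{\uf}\otimes y_{\uf}.
\end{equation*}
Since $D$ preserves carriers, $y_{\uf}$ is a combination of cells $c\leq t|_{\ue\setminus\uf}$ of degree $\deg t-1$. By \eqref{eq:degree}, the degree of $t|_{\ue\setminus\uf}$ is at most $\deg t-\#\uf$. So \eqref{eq:strict} shows that $y_{\uf}=0$ unless $\uf$ is a singleton $\{e\}$, and that $y_{\{e\}}$ is a multiple of $t\setminus e$. Consequently
\begin{equation*}
D't-D''t=\sum_e\alpha_e\,u_{\{e\}}\otimes(t\setminus e)
\end{equation*}
for some scalars $\alpha_e$. We show that they vanish, by induction on $\deg t$.

For $t=[a\sep0b]$, both differentials give $\pm(u_\emptyset\otimes[ab]-u_{\{a\}}\otimes[b]-u_{\{b\}}\otimes[a])$, with the sign of $\partial_\gamma t$. For $t=[a\sep mb]$ with $m>0$, the scalars vanish for degree reasons. Let $t$ have at least three leaves. The two differentials have square zero and agree on trees of smaller degree, so $D't-D''t$ is a cycle. The component of its boundary at $u_{\{e\}}$ is $\alpha_e\partial_\gamma(t\setminus e)$. The tree $t\setminus e$ has at least two leaves, so it has a face, which occurs in $\partial_\gamma(t\setminus e)$ with coefficient $\pm1$. Hence $\alpha_e=0$.
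\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BE}]
All the bimodules $R_{E_n}$ are restrictions of $R_E$, which gives (1). With trivial coefficients the terms of length at least $2$ do not contribute to \eqref{eq:linear}. What remains is Fresse's differential from Lemma~\ref{lem:lift}, which gives (2). Statement (3) follows from Proposition~\ref{prop:FZ}.

For (4), let $N$ and $M$ be acyclic complexes with trivial actions. The groups \eqref{eq:derived} vanish, by the filtration arguments in the proof of Theorem~\ref{thm:main}. On the other hand, all operations of arity at least $2$ act by zero, so the differentials of $B^{[n]}_*(A,N)$ and $B_{[n]}^*(A,M)$ preserve the number of leaves. These complexes thus have $N\otimes A$ and $\Hom_k(A,M)$ as direct summands. The assumed isomorphism forces the corresponding summand to be acyclic.
\end{proof}

\section{From Quillen homology to Hochschild homology}\label{sec:hochschild}

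We fix $n<\infty$, and we work over $\ZZ$ until the last subsection.

\subsection*{Adjoining the empty tree}

Deleting the input $+$ defines a morphism $q\colon U\to E_n^+$ of left $U$-modules in right $E_n^+$-modules. Let $K$ be its kernel. We regard $U(\ue)$ as a $\mcK$-complex on $\ue$ by giving a basis element $u\in E_n(\ue_+)$ the carrier $\kappa(u)|_{\ue}$. For $\kappa\in\mcK_n(\ue)$ we get an exact sequence
\begin{equation}\label{eq:K}
0\to K_\kappa\to U_\kappa\xrightarrow{q}E_\kappa\to0.
\end{equation}
Indeed, placing $+$ first in every order gives a section of $q$. Deleting all inputs other than $e$ and $+$ defines chain maps $r_e\colon K_\kappa\to K(\{e\})$.

The next lemma rests on the known comparison between complete graphs and configuration spaces; compare \cite{Be96,Be97} and especially \cite{BeM}.

\begin{lemma}\label{lem:spheres}
Let $\ue$ be nonempty and let $\kappa\in\mcK_n(\ue)$ have the order $\sigma$. The homology of $K_\kappa$ is free of rank $\#\ue$ and concentrated in degree $n-1$. If the cycle $\beta=\beta(e,+)$ generates $H_{n-1}(K(\{e\}))$, then the cycles $\sigma\circ_e\beta$, for $e\in\ue$, give a basis of $H_{n-1}(K_\kappa)$, and the maps $r_e$ give the dual basis.
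\end{lemma}

\begin{proof}
Let $\Conf(\ue_+)$ be the space of injections $\ue_+\to\RR^n$, and number the coordinates of $\RR^n$ from $0$ to $n-1$. A configuration $x$ determines a graph $\lambda(x)\in\mcK_n(\ue_+)$. Its order is the lexicographic order, and the weight of $\{e,f\}$ is the first coordinate in which $x_e$ and $x_f$ differ. Put $O_\lambda=\{x:\lambda(x)\leq\lambda\}$. Thus $x\in O_\lambda$ means that, whenever $e$ precedes $f$ in $\lambda$, the vector $v=x_f-x_e$ satisfies
\begin{equation*}
v_{\lambda_{ef}}>0\quad\text{or}\quad v_j\neq0\text{ for some }j<\lambda_{ef}.
\end{equation*}
So $O_\lambda$ is open. It is also contractible. For $j=n-1,\dots,0$ in turn, move the $j$th coordinate of every $x_e$ linearly to the position of $e$ in the order of $\lambda$. Each step preserves the displayed conditions.

The acyclic carrier theorem now gives an augmentation preserving chain map from $E_n(\ue_+)$ to the singular chains of $\Conf(\ue_+)$ which sends each $E_\lambda$ into the chains of $O_\lambda$. For a downward closed subset $\Lambda\subset\mcK_n(\ue_+)$, put $E_\Lambda=\sum_{\lambda\in\Lambda}E_\lambda$ and $O_\Lambda=\{x:\lambda(x)\in\Lambda\}$. Both constructions respect unions and intersections. We have $H_*(E_\Lambda)\cong H_*(O_\Lambda)$ by induction on $\#\Lambda$. This is clear if $\Lambda$ is empty or has a greatest element. Otherwise $\Lambda$ is a union of two smaller downward closed subsets, and we use the Mayer-Vietoris sequence.

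Take $\Lambda=\{\lambda:\lambda|_{\ue}\leq\kappa\}$. Then $E_\Lambda=U_\kappa$, and $O_\Lambda$ is the preimage of the contractible set $O_\kappa$ under $\Conf(\ue_+)\to\Conf(\ue)$. This map is a fiber bundle whose fiber is the complement of $\#\ue$ points in $\RR^n$ \cite{FN62}. The sequence \eqref{eq:K} identifies $H_*(K_\kappa)$ with the reduced homology of this fiber, which proves the first assertion.

Deleting either input of $\beta$ gives $\psi(\beta)=0$. Hence $r_f(\sigma\circ_e\beta)$ is $\beta$ if $f=e$, and zero otherwise. The maps $r_e$ thus define a surjection between free abelian groups of the same finite rank, which must be an isomorphism.
\end{proof}

\begin{proposition}\label{prop:rho}
There is a morphism $\rho\colon\Sigma^{n-1}L\to K$ of left $U$-modules in right $E_n$-modules which sends the trunk tree to $\beta$. The cone of the composite $\Sigma^{n-1}L\to K\subset U$ is a quasifree module
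\begin{equation*}
C=\bigl(U\otimes((\mathbf 1\oplus\Sigma^nT_n)\circ E_n),D\bigr),
\end{equation*}
and $q$ induces a quasiisomorphism $C\to E_n^+$.
\end{proposition}

\begin{proof}
We construct $\rho t\in K_{\kappa(t)}$ by induction on $\deg t$, for one labeling of each tree. As $D$ preserves carriers, $\rho Dt$ is a cycle of $K_{\kappa(t)}$ of degree $\deg t+n-2$. We must show that it is a boundary in this complex. For $\deg t\geq2$, the homology group vanishes by Lemma~\ref{lem:spheres}. For $t=[a\sep0b]$ we have
\begin{equation*}
\rho Dt=\pm\bigl(\beta(ab,+)-a\cdot\beta(b,+)-\beta(a,+)\cdot b\bigr).
\end{equation*}
This cycle is killed by $r_a$ and $r_b$, so it is a boundary by the same lemma.

Let $\ue$ be nonempty and let $\kappa\in\mcK_n(\ue)$. The inclusion $(U\otimes I)_\kappa\subset L_\kappa$ is a quasiisomorphism. To see this, filter the quotient by the arity of the factor $U$. The associated graded complex is contracted by $\id\otimes h$, with $h$ as in Proposition~\ref{prop:contraction}. Now $(U\otimes I)_\kappa\cong\bigoplus_{e\in\ue}E_\kappa$, and $\rho$ sends the vertex $\sigma$ of the summand indexed by $e$ to $\sigma\circ_e\beta$. By Lemma~\ref{lem:spheres}, the map $\rho\colon\Sigma^{n-1}L_\kappa\to K_\kappa$ is a quasiisomorphism. By \eqref{eq:K}, so is $C_\kappa\to E_\kappa$, and we apply Lemma~\ref{lem:glue}. In arity zero the map $C\to E_n^+$ is an isomorphism.
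\end{proof}

\subsection*{Allowing units at the leaves}

The values of $D$ on trees also define a differential on the left $U$-module in right $E_n^+$-modules
\begin{equation*}
C^+=U\otimes((\mathbf 1\oplus\Sigma^nT_n)\circ E_n^+),
\end{equation*}
which contains $C$ as a subcomplex.

\begin{proposition}\label{prop:units}
The map $C^+\to E_n^+$ induced by $q$ is a quasiisomorphism.
\end{proposition}

\begin{proof}
We show that $C^+/C$ is acyclic. Filter it by the arity of the factor $U$. The associated graded object is $U\otimes Y$, where $Y=\mathbf 1\otimes_U(C^+/C)$ is spanned by the suspended elements $t(p_0,\dots,p_l)$ with at least one $p_i$ equal to the unit. It suffices to show that $Y$ is acyclic. Each $Y(\ue)$ is a $\mcK$-complex, with the convention that substituting the empty graph deletes a vertex. By Lemma~\ref{lem:glue} we may consider a single $Y_\kappa$, with $\kappa\in\mcK_n$.

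As in \eqref{eq:pieces}, the filtration by tree degree shows that $\psi$ maps $Y_\kappa$ quasiisomorphically onto its commutative analogue. The latter is spanned by the cells $c\leq\kappa$ with labels less than $n$ in which empty blocks are allowed and at least one occurs. Its differential is given by Proposition~\ref{prop:FZ}. Filter it by the sum of the labels. The graded differential acts on each $1$-cluster separately. If the cluster has at least two blocks, it takes the alternating sum of the operations which merge two adjacent blocks or remove an empty block at either end.

The graded complex is thus a sum of shifted complexes of the form
\begin{equation*}
\Bigl(\bigotimes_jW^+(S_j)\Bigr)\Big/\Bigl(\bigotimes_jW(S_j)\Bigr),
\end{equation*}
where the $S_j$ are the underlying sets of the $1$-clusters. Here $W^+(S)$ is spanned by the nonempty words of disjoint, possibly empty blocks with union $S$ which reverse no pair of weight zero in $\kappa$. The subcomplex $W(S)$ is spanned by the words without empty blocks.

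It remains to see that $W(S)\to W^+(S)$ is a quasiisomorphism. If $S$ is nonempty, then $W^+(S)$ is the chain complex of a simplicial abelian group whose degeneracies insert empty blocks. The subcomplex $W(S)$ is a complement of the degenerate subcomplex, which is acyclic. If $S$ is empty, then $W(S)=0$, and $W^+(S)$ is the acyclic complex $\ZZ\xleftarrow{\cong}\ZZ\xleftarrow{0}\ZZ\xleftarrow{\cong}\cdots$.
\end{proof}

\subsection*{The proof of the Hochschild comparison}

\begin{proof}[Proof of Theorem~\ref{thm:HH}]
The complexes in the statement are obtained from $C\circ_{E_n}A$ by applying $N\otimes_{U_{E_n}(A)}-$ and $\Hom_{U_{E_n}(A)}(-,M)$. In case (2) they are equally obtained from the $U_{E_n^+}(A)$-module $C^+\circ_{E_n^+}A$. Let $(\mcP,X)$ be $(E_n,C)$ in case (1), and $(E_n^+,C^+)$ in case (2). By Propositions~\ref{prop:rho} and~\ref{prop:units}, the cone $Z$ of $X\to E_n^+$ is acyclic. It is also $\Sigma_*$-free and bounded below, hence equivariantly contractible.

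Choose a cofibrant replacement $\tilde A=(\mcP(V),\partial)$ of $A$ which is a cell algebra. Thus $V$ has a well-ordered basis, and $\partial v$ only involves basis elements smaller than $v$. The graded module $Z\circ_\mcP\tilde A=Z(V)$ splits as a sum over the finite multisets of basis elements. We well-order these multisets by comparing multiplicities at the largest element where they differ. The differential of $Z$ preserves each summand and is acyclic on it, while $\partial$ strictly lowers the multiset. So any nonzero cycle is homologous to zero or to a cycle with a smaller leading multiset, and $Z\circ_\mcP\tilde A$ is acyclic.

It follows that
\begin{equation*}
X\circ_\mcP\tilde A=\bigl(U_\mcP(\tilde A)\otimes(k\oplus\Sigma^nT_n(\tilde A)),D\bigr)
\end{equation*}
is a resolution of the $U_\mcP(\tilde A)$-module $E_n^+\circ_\mcP\tilde A$. In case (2) this module is $\tilde A$. In case (1) it is $\tilde A_+$, which is a cofibrant replacement of the $E_n^+$-algebra $A_+$. The resolution is a cofibrant module, since its filtration by tree degree, starting with the empty tree, has quotients which are free modules on cofibrant complexes. Hence the two complexes of the theorem, formed with $\tilde A$, compute the required Tor and Ext groups. We pass from $\tilde A$ to $A$ by the filtration arguments in the proof of Theorem~\ref{thm:main}.
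\end{proof}

\end{document}
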